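# Link homologies from braided commutative Hopf algebras

Claude

*Autonomous unpublished manuscript*

**Abstract.** Murakami and van der Veen attach a comodule to a link and a braided commutative Hopf algebra. Under the same hypotheses, we show that this comodule is the degree zero part of two link homologies, $H_*$ and $\bar H_*$. For braided quantum groups at generic $q$, the isomorphism type of the degree zero part is the same for all links. In contrast, $\bar H_1$ vanishes for the unknot and is infinite-dimensional for every hyperbolic link. Over $\mathbb C[[h]]$, the $\mathrm{SL}_2$ homology detects the unknot.

## 1. Introduction

### Previous results

Let $A$ be a braided commutative braided Hopf algebra and $\beta$ an $n$-strand braid. Murakami and van der Veen [MV] define a quotient $A_\beta$ of $A^{\otimes n}$. Their main theorem says that its isomorphism type, as a comodule for the adjoint coaction $\mathrm{Ad}$, depends only on the closure $\hat\beta$.

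For braided quantum groups, Korinman and Murakami [KoM] gave a presentation of this kind for Habiro's quantum representation space of the punctured link exterior. For $\mathrm{SL}_2$ they identified that space with a stated skein module and showed that its coaction is trivial at generic $q$; see also [GJS].

Three results concern higher homology.

* For the commutative algebra $A=\mathcal O(G)$, Berest, Ramadoss and Yeung [BRY] proved that the $\beta$-twisted Hochschild homology of $\mathcal O(G^n)$ is the representation homology of $\mathbb R^3\setminus\hat\beta$.
* For ribbon categories, Bai [B] developed derived skein modules axiomatically, with finiteness theorems and computations for closed manifolds.
* Tian and Wang [TW] defined a Kauffman bracket skein homology, which depends on a Heegaard splitting.

### New results

For each braid we define a complex of $\mathrm{Ad}$-comodules $C(\beta)$ in §4, and a quotient complex $\bar C(\beta)$ in §5.

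**Theorem A.** *Let $A$ be a braided commutative braided Hopf algebra with invertible antipode, over any commutative ring. The chain homotopy types of $C(\beta)$ and $\bar C(\beta)$, as complexes of $\mathrm{Ad}$-comodules, depend only on the oriented link $L=\hat\beta$. Their homologies satisfy*
$$H_0(L;A)=\bar H_0(L;A)=A_\beta,\qquad \bar H_j(\text{unknot};A)=0\quad(j>0).$$

The degree zero case is the main theorem of [MV]. No duality, ribbon element, Hopf pairing, flatness or semisimplicity is assumed.

Let $G$ be a simply connected simple complex algebraic group of rank $r$. Put $\Lambda=\mathbb C[[h]]$, $F=\mathbb C((h))$ and $q=e^h$. Let $A_\Lambda$ be Majid's braided quantum group of $G$, and let $A_F=A_\Lambda\otimes_\Lambda F$. For $G=\mathrm{SL}_2$, the algebra $A_F$ is $\mathrm{BSL}(2)$ at generic $q$, the main example of [MV].

**Theorem B.**

1. *For every link $L$, the comodule $H_0(L;A_F)$ is trivial of countably infinite dimension. Its isomorphism type therefore distinguishes no two links.*
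2. *If $L$ is hyperbolic with $\ell$ components, then $H_j(L;A_F)$ and $\bar H_j(L;A_F)$ are infinite-dimensional for $0\le j\le r\ell$. The same holds when $G=\mathrm{SL}_2$ and $L$ is a nontrivial torus knot.*

Thus, for $\mathrm{BSL}(2)$ at generic $q$, a non-satellite knot is trivial if and only if $\bar H_1=0$. Part 2 does not follow from the commutative case by semicontinuity, because homology present at $q=1$ can disappear at generic $q$. We construct explicit quantum cycles and prove that they survive.

If $h$ is not inverted, a short reduction to a theorem of Kronheimer and Mrowka covers all knots.

**Theorem C.** *For $G=\mathrm{SL}_2$, the graded $\Lambda$-module $H_*(K;A_\Lambda)$ distinguishes the unknot from every other knot $K$.*

We do not prove unknot detection among satellite knots over $F$. We expect a comparison with the derived skein modules of [B], but neither prove nor use one.

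Braided Hochschild complexes come from [AM, HK]. Treating stabilization by a partial trace follows Khovanov [Kh]. The maps $g_\pm$ in §4 are the ones used in degree zero in [MV].

## 2. Preliminaries

Write $X^m=X^{\otimes m}$. Let $\mathcal H$ be the additive braided category whose objects are finite direct sums of the $A^m$. Its morphisms are matrices of linear combinations of maps built from the structure maps $\mu,\eta,\Delta,\varepsilon,S^{\pm1},\Psi^{\pm1}$. In both $\Psi_{X,Y}$ and $\Psi_{X,Y}^{-1}$ we say that $X$ passes *over* $Y$.

The adjoint coaction is $\mathrm{ad}=(1\otimes\mu)(\Psi\otimes1)(S\otimes\Delta)\Delta$, and $\mathrm{Ad}$ denotes its tensor powers. Braided commutativity is the identity
$$(1\otimes\mu)(\Psi\otimes1)(1\otimes\mathrm{ad})\Psi=(1\otimes\mu)(\mathrm{ad}\otimes1).\tag{1}$$
It implies that all morphisms of $\mathcal H$ commute with $\mathrm{Ad}$ [MV, §2].

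**Twist and rotation.** Define $\theta_A=S^2$ and $\theta_{X\otimes Y}=\Psi_{Y,X}\Psi_{X,Y}(\theta_X\otimes\theta_Y)$. The identities
$$S\mu=\mu(S\otimes S)\Psi,\qquad \Delta S=(S\otimes S)\Psi\Delta\tag{2}$$
show that $\theta$ commutes with $\mu$ and $\Delta$. It clearly commutes with the other generators, so it is natural on $\mathcal H$. Define the natural isomorphism
$$t_{X,Y}=\Psi_{Y,X}^{-1}(1\otimes\theta_Y^{-1}):X\otimes Y\to Y\otimes X.$$
The hexagon identities give
$$t_{X,Y\otimes Z}=t_{Z\otimes X,Y}\,t_{X\otimes Y,Z},\tag{3}$$
$$(\Psi_{Z,X}\otimes1)\,t_{X\otimes Y,Z}=1_X\otimes t_{Y,Z},\qquad t_{X\otimes Y,Z}\,(1\otimes\Psi_{Z,Y})=t_{X,Z}\otimes1_Y.\tag{4}$$

**The braid action.** A tensor product of algebras has multiplication $(\mu\otimes\mu)(1\otimes\Psi\otimes1)$. Let $B_n=A^n$ be this algebra, with inclusions $x_1,\dots,x_n:A\to B_n$. For maps into an algebra, write $f\cdot g=\mu(f\otimes g)$ and $f*g=(f\cdot g)\Delta$. An algebra map $f$ on $A$ has convolution inverse $fS$. In $B_2$,
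$$x_1\cdot x_2=1,\qquad x_2\cdot x_1=\Psi,\qquad \mathrm{ad}=x_2S*x_1*x_2.$$

By [MV, §3], $R=x_2\cdot\mathrm{ad}$ is an algebra automorphism of $B_2$, and $\sigma_i\mapsto 1\otimes R\otimes1$ is an action of the braid group on the algebra $B_n$. We denote a braid and its automorphism by the same letter. We have
$$Rx_1=x_2,\qquad Rx_2=\mathrm{ad},\qquad R(x_1*x_2)=x_1*x_2.$$
Hence $\mathrm{ad}':=R^{-1}x_1=x_1*x_2*x_1S$. Also, every braid fixes the iterated coproduct
$$x_\infty=x_1*\dots*x_n:A\to B_n,$$
which is an algebra map.

Finally, [MV, §4.8] proves that the submodule $I_{d(\beta)}$ defining $A_\beta$ equals the submodule denoted there by $J_{d(\beta)}$. In our notation this says
$$A_\beta=\operatorname{coker}\big(\mu-\mu(\beta\otimes1)t:B_n\otimes B_n\to B_n\big).\tag{5}$$
These facts from [MV] are formal consequences of the axioms, so they hold over any commutative ring.

**Lemma 1.** $\mu\Psi^{-1}\mathrm{ad}=S^2$ *and* $\mu\,t\,\mathrm{ad}'=1_A$.

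*Proof.* Both $\mathrm{ad}$ and $\mathrm{ad}'$ are algebra maps. Taking convolution inverses gives
$$\mathrm{ad}\,S=x_2S*x_1S*x_2=(S\otimes1)\mathrm{ad},\qquad \mathrm{ad}'S=(1\otimes S)\mathrm{ad}'.$$
By (2), naturality and the antipode axiom,
$$\mu(1\otimes S)\mathrm{ad}=\mu\big(\mu(1\otimes S)\Delta\otimes S^2\big)\Psi\Delta=S^2,$$
$$\mu(S\otimes1)\mathrm{ad}'=\mu\big(S^2\otimes\mu(S\otimes1)\Delta\big)\Psi\Delta=S^2.$$
Therefore $S\mu\Psi^{-1}\mathrm{ad}=\mu(S\otimes S)\mathrm{ad}=S^3$, which is the first claim. In the same way $\mu\Psi^{-1}\mathrm{ad}'=S^2$. So $\mu t\,\mathrm{ad}'=\mu\Psi^{-1}\mathrm{ad}'S^{-2}=1_A$. ∎

## 3. Braided Hochschild complexes

Let $P$ be an algebra in $\mathcal H$, and let $M$ be a $P$-bimodule with left and right actions $m_l,m_r$. Put $C_p(P,M)=M\otimes P^p$. The face $d_0$ is $m_r\otimes1$, the faces $d_1,\dots,d_{p-1}$ multiply adjacent copies of $P$, and
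$$d_p=(m_l\otimes1)\,t_{M\otimes P^{p-1},P}.$$
Degeneracies insert units. By (3) and naturality this is a simplicial object. We also write $C(P,M)$ for its chain complex, with differential $\partial=\sum(-1)^id_i$. The symbol $\simeq$ means chain homotopy equivalence in $\mathcal H$.

**Lemma 2.** *Let $E=A\otimes A$ be the free bimodule, with $m_l=\mu\otimes1$ and $m_r=1\otimes\mu$. Each of the maps*
$$\mu t^{-1}=\mu(1\otimes\theta)\Psi,\qquad \mu t=\theta^{-1}\mu t^{-1}$$
*is an augmentation $C(A,E)\to A$ whose augmented complex is contractible.*

*Proof.* Consider $t_{A^{p+1},A}:A^{p+2}\to C_p(A,E)$. By naturality, it carries multiplication of factors $i+1$ and $i+2$ to $d_i$ for $i<p$. By (3),
$$d_p\,t_{A^{p+1},A}=(\mu\otimes1)\,t_{A^p,A\otimes A}=t_{A^p,A}(1\otimes\mu).$$
So $C(A,E)$ is isomorphic to the two-sided bar resolution of $A$. With augmentation $\mu$, that resolution is contracted by $\eta\otimes1$. The relation between the two augmentations follows from $\theta\mu=\mu\Psi^2(\theta\otimes\theta)$. ∎

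**Lemma 3.** *Let $M$ be a bimodule over $P\otimes Q$.*

1. *$C(Q,M)$ is a complex of $P$-bimodules, where $P$ acts on $M\otimes Q^s$ by $m_l\otimes1$ and $(m_r\otimes1)(1\otimes\Psi_{Q^s,P})$.*
2. *Suppose that an augmentation $C(Q,M)\to N$ is a $P$-bimodule map, and that the augmented complex is contractible in $\mathcal H$. Then $C(P\otimes Q,M)\simeq C(P,N)$.*

*Proof.* 1. In $P\otimes Q$, the factor $Q$ commutes past $P$ by $\Psi_{Q,P}$. This and naturality show that $d_0,\dots,d_{s-1}$ are $P$-bimodule maps. For $d_s$, the two identities (4) give left and right linearity respectively.

2. By part 1, $C_p(P,C_s(Q,M))=M\otimes Q^s\otimes P^p$ is a bisimplicial object. We identify its diagonal with $C(P\otimes Q,M)$. Let $u_p:(P\otimes Q)^p\to Q^p\otimes P^p$ be the braid that keeps the order within each type and has $Q$ over $P$ at every crossing.

The product of $P\otimes Q$ and the right action in part 1 also put $Q$ over $P$. By naturality, $1_M\otimes u_p$ therefore commutes with the degeneracies and with $d_0,\dots,d_{p-1}$.

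By (3), the last face on either side consists of two steps: rotate the last $Q$ to the front and let it act, then do the same with the last $P$. In the first step that $Q$ lies over all other strands. It can thus be pulled out of $u_p$, leaving $u_{p-1}\otimes1_P$. The second step commutes with $u_{p-1}$ by naturality of $t$. This proves the identification.

The Eilenberg–Zilber theorem holds in any additive category, so
$$C(P\otimes Q,M)\simeq\operatorname{Tot}C(P,C(Q,M)).$$
The cone of the map from the right side to $C(P,N)$ is a total complex whose columns, indexed by $p\ge0$, are contractible. Let $c$ be the sum of the column contractions. Then $\partial c+c\partial$ is the identity plus a map that lowers $p$, and that map is nilpotent in each total degree. So the cone has a null-homotopic automorphism and is contractible. ∎

## 4. Invariance of $C(\beta)$

Let ${}_\beta B_n$ be the regular bimodule with its left action precomposed with $\beta$. Let $P_n=1\otimes A^{n-1}\subset B_n$. Define
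$$C(\beta)=C(B_n,{}_\beta B_n),\qquad \widetilde C(\beta)=C(P_n,{}_\beta B_n).$$
The second is an auxiliary subcomplex of the first. By (5), $H_0(C(\beta))=A_\beta$.

For any $n$-strand braid $\gamma$, the maps $\gamma^{\otimes(p+1)}$ give an isomorphism
$$C(\beta)\cong C(\gamma\beta\gamma^{-1}).\tag{6}$$
By Markov's theorem, the invariance of $C(\beta)$ now follows from the next proposition.

**Proposition 4.** *If $\beta$ has $n$ strands and $\beta'=\sigma_n^{\pm1}\beta$, then $C(\beta')\simeq C(\beta)$ and $\widetilde C(\beta')\simeq\widetilde C(\beta)$.*

*Proof.* First write $B_2=P\otimes Q$ with $P=Q=A$, and put $N_\pm={}_{R^{\pm1}}B_2$. We claim that
$$g_+=\mu\Psi^{-1},\qquad g_-=\mu t$$
are $P$-bimodule augmentations $C(Q,N_\pm)\to A$ with contractible augmented complexes. Here the target is the regular bimodule.

*Positive case.* $P$ acts on $N_+$ through $Rx_1=x_2$ on the left and through $x_1$ on the right. So $\Psi=x_2\cdot x_1:E\to N_+$ is an isomorphism of $P$-bimodules, and $g_+$ is a $P$-bimodule map.

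$Q$ acts through $Rx_2$ on the left and through $x_2=Rx_1$ on the right. So $R\Psi:E\to N_+$ is an isomorphism of $Q$-bimodules. Left $P$-linearity and Lemma 1 give
$$g_+R=g_+(x_2\cdot\mathrm{ad})=\mu(1\otimes g_+\mathrm{ad})=\mu(1\otimes\theta).$$
Thus $g_+R\Psi=\mu t^{-1}$, and Lemma 2 applies.

*Negative case.* $Q$ acts on $N_-$ through $R^{-1}x_2=x_1$ on the left and through $x_2$ on the right. So $N_-=E$ as a $Q$-bimodule, and Lemma 2 applies directly. The right $P$-action is $(\mu\otimes1)(1\otimes\Psi)$. By (4),
$$g_-(\mu\otimes1)(1\otimes\Psi)=\mu(1\otimes\mu)(t\otimes1)=\mu(g_-\otimes1),$$
so $g_-$ is right $P$-linear.

By contractibility, $g_-$ is a split cokernel of $d_0-d_1$. The left $P$-action therefore descends to an action on $A$ that commutes with right multiplication. Since $g_-$ preserves the unit, this action is $\mu(\phi\otimes1)$ with $\phi=g_-R^{-1}x_1$. Lemma 1 gives $\phi=1_A$. This proves the claim.

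For general $n$, let $Q$ be the last factor of $B_{n+1}$. The first identity in (4) gives
$$C(Q,{}_{\sigma_n^{\pm1}}B_{n+1})=B_{n-1}\otimes C(Q,N_\pm).$$
Hence $1\otimes g_\pm$ is a $B_n$-bimodule augmentation to $B_n$ with contractible augmented complex. The braid $\beta$ fixes $Q$ and preserves $B_n$. Precomposing the left actions with $\beta$ gives an augmentation
$$C(Q,{}_{\beta'}B_{n+1})\to{}_\beta B_n$$
with the same properties. Apply Lemma 3 to $B_{n+1}=B_n\otimes Q$ and to $P_{n+1}=P_n\otimes Q$. ∎

## 5. The relative complex $\bar C(\beta)$

Write $B=B_n$, and make it an $A$-bimodule through $x_\infty$. In $C_p(\beta)=B^{p+1}$, number the factors from $0$ to $p$.

* For $i<p$, let $J_i$ be the image of $m_r\otimes1-1\otimes m_l$, with a copy of $A$ inserted between factors $i$ and $i+1$.
* Let $J_p$ be the image of $m_r-m_lt:B^{p+1}\otimes A\to B^{p+1}$, where $A$ acts on the two outer factors.

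Define
$$\bar C_p(\beta)=C_p(\beta)/(J_0+\dots+J_p).$$

The faces $d_i$ with $i<p$ descend to this quotient by associativity and naturality. The last face is $d_0\tau$, where $\tau=(\beta\otimes1)t_{X,B}$ and $X=B^p$. Naturality gives $\tau J_i\subset J_{i+1}$ for $i<p-1$. From (3) and $\beta x_\infty=x_\infty$ we get
$$\tau(m_r\otimes1-1\otimes m_l)=(m_r-m_lt)(\beta\otimes1)\,t_{X\otimes A,B}\quad\text{on }X\otimes A\otimes B,$$
$$\tau(m_r-m_lt)=(m_r\otimes1-1\otimes m_l)(\beta\otimes1)\,t_{X,B\otimes A}\quad\text{on }X\otimes B\otimes A.$$
So $\tau J_{p-1}\subset J_p$ and $\tau J_p\subset J_0$, and $\bar C(\beta)$ is a quotient complex.

In degree zero, $J_0$ is the image of $\partial(1\otimes x_\infty)$, so $H_0(\bar C(\beta))=A_\beta$. The isomorphism (6) descends to $\bar C$ because $\gamma x_\infty=x_\infty$. To treat stabilization we express $\bar C$ in terms of $\widetilde C$.

For an $A$-bimodule $N$ in $\mathcal H$, the adjoint action is
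$$\alpha_N=m_r(m_l\otimes S)(1\otimes\Psi_{A,N})(\Delta\otimes1):A\otimes N\to N.$$
In Sweedler notation it is $a\otimes v\mapsto a_1vS(a_2)$, with $a_2$ passing over $v$. Let $\alpha_m$ be the tensor product action on $A^m$ obtained from $\alpha_A$. We use the following observation.

$(\ast)$ *An $A$-balanced bimodule map $N\otimes N'\to N''$ intertwines the tensor product of the adjoint actions with $\alpha_{N''}$.*

Indeed, in $a_1vS(a_2)\,a_3v'S(a_4)$ both $a_2$ and $a_3$ pass over $v$, so they cancel by the antipode axiom.

**Lemma 5.**

1. *The maps $m_r-m_lt$ and $\alpha_N-\varepsilon\otimes1$ have the same image in $N$.*
2. *$\alpha_{B_n}=\alpha_n$.*
3. *Every morphism of $\mathcal H$ commutes with the actions $\alpha_m$.*

*Proof.* 1. On $A\otimes N$, put $\kappa=(1\otimes m_r)(1\otimes1\otimes S)(1\otimes\Psi_{A,N})(\Delta\otimes1)$. By (2),
$$\Psi_{A,N}\,\kappa\,\Psi_{A,N}^{-1}=(1\otimes S^{-1})(m_r\otimes1)(1\otimes\Delta)(1\otimes S).$$
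The map $(m_r\otimes1)(1\otimes\Delta)$ has inverse $(m_r\otimes1)(1\otimes(S\otimes1)\Delta)$, so $\kappa$ is invertible. We have $m_l\kappa=\alpha_N$. We also have $m_rt^{-1}\kappa=\varepsilon\otimes1$, because
$$\mu(S\otimes S^2)\Psi\Delta=S\mu(S\otimes1)\Delta=\eta\varepsilon.$$
Thus $(m_lt-m_r)t^{-1}\kappa=\alpha_N-\varepsilon\otimes1$.

2. Put $y=x_2*\dots*x_n$, so that $x_\infty=x_1*y$ and $x_\infty S=yS*x_1S$. Then
$$\alpha_{B_n}(a\otimes x_1(c))=x_1(a_1)\,y(a_2)\,x_1(c)\,y(Sa_3)\,x_1(Sa_4),$$
with $a_3,a_4$ passing over $c$. Since $y\cdot x_1=(x_1\cdot y)\Psi$, we can move $a_2$ over $c$ and cancel it with $a_3$. So $x_1$ intertwines $\alpha_A$ and $\alpha_{B_n}$. Braids act by $A$-bimodule maps, so the same holds for $x_j=\sigma_{j-1}\cdots\sigma_1x_1$. By $(\ast)$, the identity map $x_1\cdot x_2\cdots x_n$ intertwines $\alpha_n$ and $\alpha_{B_n}$.

3. This is clear for $\eta$ and $\varepsilon$, and follows from $(\ast)$ for $\mu$. Part 2 and its proof give it for $\Delta=x_\infty:A\to B_2$ and for $\Psi=x_2\cdot x_1$. Finally, $S=(1\otimes\varepsilon)\Gamma^{-1}(\eta\otimes1)$, where $\Gamma=(\mu\otimes1)(1\otimes\Delta)$. ∎

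By part 3, $(A^m)_A:=\operatorname{coker}(\alpha_m-\varepsilon\otimes1)$ defines an additive functor $X\mapsto X_A$ from $\mathcal H$ to $\mathrm{Ad}$-comodules.

The product $A\otimes P_n\to B$, $a\otimes b\mapsto x_\infty(a)b=a_1\otimes y(a_2)b$, is an isomorphism in $\mathcal H$. Its inverse replaces $y$ by $yS$. Hence
$$\widetilde C_p(\beta)=B\otimes P_n^p\ \cong\ B\otimes_A\dots\otimes_AB=C_p(\beta)/(J_0+\dots+J_{p-1}).$$
Let $\pi:C_p(\beta)\to\widetilde C_p(\beta)$ be the resulting projection. It is a morphism of $\mathcal H$: split $A$ off the last factor, multiply it into the preceding factor, and repeat. It need not be a chain map.

**Proposition 6.** *The inclusion $\widetilde C(\beta)\to C(\beta)$ induces an isomorphism $\widetilde C(\beta)_A\cong\bar C(\beta)$, whose inverse is induced by $\pi$.*

*Proof.* By Lemma 5(1), $\bar C_p(\beta)$ is the module of coinvariants for the adjoint action on the bimodule $B\otimes_A\dots\otimes_AB$. By $(\ast)$ and Lemma 5(2), $\pi$ carries the tensor product action on $C_p$ to this adjoint action. By Lemma 5(3), it also carries it to the tensor product action on $\widetilde C_p$. Since $\pi$ is a split surjection, the two actions on $\widetilde C_p$ agree. This gives the isomorphism in each degree, and the inclusion is a chain map. ∎

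**Proof of Theorem A.** Apply the functor $X\mapsto X_A$ to Proposition 4. By Proposition 6, $\bar C$ is invariant under stabilization. Conjugation invariance and the identification of $H_0$ were proved above. For the one-strand braid, $P_1$ is the ground ring, so $\widetilde C\simeq A$ in degree zero. Hence $\bar H_j(\text{unknot};A)=0$ for $j>0$. ∎

## 6. Quantum groups: degree zero

Let $U=U_h(\mathfrak g)$. Let $\mathcal V$ be the braided category of direct sums of the highest weight modules $V_\lambda$, which are free of finite rank over $\Lambda$. Write $X^U$ for the trivial isotypic summand of $X$, so that $X^U/h=(X/h)^G$.

We use these standard facts about $A=A_\Lambda=\bigoplus_\lambda V_\lambda^*\otimes V_\lambda$; see [M1], [M2, §9.4] and [L].

* $A$ is a Hopf algebra in $\mathcal V$, and $S^2$ is its ribbon twist. Modulo $h$ it is $\mathcal O(G)$ with the conjugation action, and the braiding is the flip.
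* Each $V\in\mathcal V$ has a coaction $\delta_V:V\to V\otimes A$, natural in $V$ and compatible with tensor products. The matrix coefficients of these coactions span $A$, and $\delta_A=\mathrm{ad}$.
* Identity (1) holds with $(V,\delta_V)$ in place of the comodule $(A,\mathrm{ad})$.

**Lemma 7.** *For $V\in\mathcal V$ and $X=A^m$,*
$$(1\otimes\alpha_m)(\delta_V\otimes1)=\Psi_{X,V}\Psi_{V,X}.\tag{7}$$
*Consequently $A^U$ is central in $A$, and over $F$ the natural map $X^U\to X_A$ is an isomorphism.*

*Proof.* By (1) and naturality,
$$(1\otimes\mu)(\delta_V\otimes1)=(1\otimes\mu)(\Psi_{A,V}\Psi_{V,A}\otimes1)(1\otimes\Psi)(\delta_V\otimes1).$$
Insert this in $v_0\otimes v_1aS(v_2)$. Both $v_1$ and $v_2$ now pass over $a$ and cancel, which leaves (7) for $m=1$. The general case follows from coassociativity and the hexagon identities.

By (7), every $U$-submodule of $X$ is stable under $A$, and $A$ acts on $X^U$ through $\varepsilon$. For $z\in A^U$ this gives $az=\alpha_A(a_1\otimes z)a_2=za$.

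Now work over $F$, and let $V_\lambda\subset X$ with $\lambda\ne0$. The double braiding on $V_\lambda\otimes V_\lambda$ has the eigenvalue $q^{2(\lambda,\lambda)}\ne1$. So the image of $\alpha_m-\varepsilon\otimes1$ on $A\otimes V_\lambda$ is a nonzero $U$-submodule of $V_\lambda$, and hence is all of it. ∎

**Proof of Theorem B(1).** Work over $F$. By Proposition 6 and Lemma 7, $A_\beta$ is a quotient of $B^U$. It therefore has trivial coaction and at most countable dimension. We use Reshetikhin–Turaev traces to show that the dimension is infinite.

Let $X=V_\lambda$ be a simple summand of $A$, regarded as an $A$-module through $\alpha_A$. All even multiples of the highest root occur as such $\lambda$. The braided tensor product $W=X^n$ is a $B$-module, which gives a $U$-linear algebra map $\phi:B\to\operatorname{End}W$.

We claim that $\phi(\sigma_ib)=\Psi_i\phi(b)\Psi_i^{-1}$. For $b$ in the image of $x_j$ with $j\neq i+1$, or of $x_i*x_{i+1}$, this is naturality of the braiding. These elements generate $B$, so the claim holds. Hence $\phi(\beta b)=\Psi_\beta\phi(b)\Psi_\beta^{-1}$, where $\Psi_\beta$ is the usual action of $\beta$ on $W$.

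The quantum trace on $\operatorname{End}W$ satisfies $\operatorname{tr}_q\mu t=\operatorname{tr}_q\mu$. By (5), the functional
$$T_\lambda(b)=\operatorname{tr}_q\big(\Psi_\beta^{-1}\phi(b)\big)$$
therefore descends to $A_\beta$. If $L$ has $\ell$ components, then $T_\lambda(1)\equiv(\dim X)^\ell\pmod h$, so $T_\lambda(1)\ne0$.

Let $z\in A^U$ be the quantum character of the adjoint representation. By (7), it acts on $X$ by the scalar $c_\lambda=\sum_\xi q^{2(\lambda+\varrho,\xi)}$. Here $\varrho$ is the Weyl vector and $\xi$ runs over the weights of $\mathfrak g$ with multiplicity. These scalars take infinitely many values. For a polynomial $p$ we have $T_\lambda(p(x_1z))=p(c_\lambda)T_\lambda(1)$. So the powers of $x_1z$ are linearly independent in $A_\beta$. ∎

## 7. Quantum groups: higher homology

Fix a braid $\beta$ whose closure $L$ has $\ell$ components, and put $\nu=r\ell$. Write $C$ and $\widetilde C$ for its complexes over $\Lambda$. A subscript $F$ denotes extension of scalars.

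### 7.1. Explicit cycles

Lift the fundamental characters $\chi_1,\dots,\chi_r$ of $G$ to $z_1,\dots,z_r\in A^U$. By Lemma 7, the elements $x_iz_a$ are central in $B$. Since $\mathrm{ad}(z_a)=z_a\otimes1$, braids permute them through the symmetric group.

For each cycle $c$ of the permutation of $\beta$ and each $a$, form $\sum_{i\in c}x_iz_a$. Call these elements $w_1,\dots,w_\nu$. They are central, $U$-invariant and fixed by $\beta$. Define
$$\iota_j(b_0\otimes\dots\otimes b_p)=\sum_{i=0}^p(-1)^i\,b_0\otimes\dots\otimes b_i\otimes w_j\otimes b_{i+1}\otimes\dots\otimes b_p.$$

We have $\partial\iota_j=-\iota_j\partial$. Indeed, $w_j$ has trivial braiding and twist. The terms of $\partial\iota_j$ in which $w_j$ is multiplied into a neighbour telescope to zero, since $w_j$ is central and $\beta w_j=w_j$. The other terms form $-\iota_j\partial$. As $w_j$ commutes with $x_\infty(A)$, the operator $\iota_j$ also descends to $\bar C$.

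By Proposition 6 and Lemma 7, $\bar C_F\cong\widetilde C_F^U$. Under this isomorphism, the quotient map restricted to $C_F^U$ is $\pi$. Our complexes are $\Lambda$-free, so $\pi:C^U\to\widetilde C^U$ is a chain map already over $\Lambda$. Every $b\in B^U$ thus gives a cycle
$$\omega(b)=\pi\,\iota_\nu\cdots\iota_1(b)\in\widetilde C_\nu.$$

### 7.2. The classical limit

Put $\mathcal B=B/h=\mathcal O(G^n)$. Let $Y\subset G^n$ be the fixed scheme of $\beta$. By Artin's presentation, $Y=\operatorname{Hom}(\pi_1(S^3\setminus L),G)$, and the coordinates $g_i$ of a point are images of meridians. Call $g=(g_1,\dots,g_n)\in Y$ *good* if:

* (i) each $g_i$ is a regular element of $G$;
* (ii) no nonzero vector of $\mathfrak g$ is fixed by all the $g_i$;
* (iii) $\dim_gY\le\dim G+\nu$.

The good points form a $G$-stable open subset $Y^\circ$ of $Y$. The algebra $\mathcal B$ acts on the complex $\widetilde C/h$ by multiplication on the first factor.

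**Lemma 8.** *The homology of $\widetilde C/h$ is supported on $Y$. If $g\in Y$ satisfies (i) and (ii), then $\dim_gY\ge\dim G+\nu$. If $g$ is good, then $H_{\nu+1}(\widetilde C/h)_g=0$, and $H_\nu(\widetilde C/h)_g$ is free of rank one over $\mathcal O_{Y,g}$ on the class of $\omega(1)$.*

For $\mathrm{SL}_2$, the inequality is Thurston's dimension bound.

*Proof.* Modulo $h$ the actions $\alpha_m$ are trivial. By Proposition 6, $\widetilde C/h$ is then the ordinary Hochschild complex of $\mathcal B$ over $\mathcal O(G)$, with coefficients in ${}_\beta\mathcal B$. The structure map is the product $G^n\to G$, which is smooth of relative dimension $m=(n-1)\dim G$. So
$$H_*(\widetilde C/h)=\operatorname{Tor}_*^{\mathcal B\otimes_{\mathcal O(G)}\mathcal B}({}_\beta\mathcal B,\mathcal B),$$
which is supported on $Y$.

Assume (i) and (ii). We claim that
$$G^n\to G\times\mathbb C^{rn},\qquad g\mapsto\big(g_1\cdots g_n,\ (\chi_a(g_i))_{a,i}\big)$$
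is a submersion at $g$. The differentials $d\chi_a$ are independent at regular elements [St], and they vanish along conjugacy classes. So it suffices to show that the product map is submersive on the product of the conjugacy classes of the $g_i$. After right translation, its differential has image
$$\sum_i\operatorname{Ad}_{g_1\cdots g_{i-1}}(1-\operatorname{Ad}_{g_i})\,\mathfrak g.$$
A vector Killing-orthogonal to this space is fixed by $g_1$, then by $g_2$, and so on. It is zero by (ii), which proves the claim.

It follows that the reductions of $w_1,\dots,w_\nu$ are the first $\nu$ members of a list $u_1,\dots,u_m\in\mathcal B$ whose differentials form a basis of the relative cotangent space at $g$. Near $(g,g)$, the elements $u_i\otimes1-1\otimes u_i$ form a regular sequence generating the ideal of the relative diagonal. Therefore $H_*(\widetilde C/h)_g$ is the Koszul homology of
$$u_1-\beta u_1,\ \dots,\ u_m-\beta u_m\in\mathcal O_{G^n,g}.$$
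The comparison map is antisymmetrization. It sends $e_{i_1}\wedge\dots\wedge e_{i_p}$ to the alternating sum of the permutations of $1\otimes u_{i_1}\otimes\dots\otimes u_{i_p}$ in its last $p$ factors.

The first $\nu$ elements of the sequence are zero. The other $m-\nu$ generate the ideal of $Y$, so $\dim_gY\ge n\dim G-(m-\nu)=\dim G+\nu$. Under (iii) they form a regular sequence, and the Koszul homology is $\mathcal O_{Y,g}\otimes\bigwedge(e_1,\dots,e_\nu)$. Its top generator maps to $\pm\omega(1)$. ∎

### 7.3. Survival at generic $q$

Other components of $Y$ may carry homology in degree $\nu+1$. We remove them by a noncommutative localization.

**Lemma 9.** *Let $0\neq f_0\in\mathcal B^G$ and $N\ge1$. There is a complex $D$ of flat $\Lambda/h^N$-modules, and a $\Lambda$-linear chain map $\widetilde C\to D$ whose reduction modulo $h$ is the localization $\widetilde C/h\to(\widetilde C/h)[f_0^{-1}]$.*

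*Proof.* Lift $f_0$ to $f\in B^U$. The algebra $B/h^N$ is free over $\Lambda/h^N$, and its reduction $\mathcal B$ is a commutative domain. So $f$ is not a zero divisor in $B/h^N$, and the operator $\delta=[f,-]$ satisfies $\delta^N=0$. The powers of $f$ therefore form an Ore set. In the localization $B'=\bigcup_s(B/h^N)f^{-s}$ we have
$$f^{-s}b=\sum_{i<N}\binom{-s}{i}\delta^i(b)\,f^{-s-i}.\tag{8}$$

Left and right multiplication by $f$ are $U$-linear. So $u(bf^{-s})=(ub)f^{-s}$ defines an action of $U$ on $B'$, and (8) shows that the product of $B'$ is $U$-linear. As a directed union of free modules, $B'$ is flat over $\Lambda/h^N$. Moreover $B'/h=\mathcal B[f_0^{-1}]$.

Let $P_n$ act on $B'$ through the map $B\to B'$, precomposed with $\beta$ for the left action. Take $D=C(P_n/h^N,{}_\beta B')$, formed in the category of modules over the ribbon Hopf algebra $U/h^N$. ∎

**Proposition 10.** *If $Y$ has a good point $g$ with closed $G$-orbit, then $H_j(L;A_F)$ and $\bar H_j(L;A_F)$ are infinite-dimensional for $0\le j\le\nu$.*

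*Proof.* Invariant functions separate disjoint closed $G$-stable subsets. Choose $f_0\in\mathcal B^G$ with $f_0(g)=1$ that vanishes on $Y\setminus Y^\circ$.

Let $b\in B^U$ have nonzero image in $\mathcal O_{Y,g}$. We show that $\omega(b)$ is not a boundary in $\widetilde C_F$. Otherwise, $h^s\omega(b)$ is a boundary in $\widetilde C$ for some $s\ge0$. Take $D$ from Lemma 9 with $N=s+1$. By Lemma 8,
$$H_{\nu+1}(D/h)=0,\qquad [\omega(b)]\ne0\ \text{ in }H_\nu(D/h).$$
By flatness, $D/h^s$ has a finite filtration with quotients $D/h$, so $H_{\nu+1}(D/h^s)=0$. The exact sequence
$$0\to D/h\xrightarrow{\,h^s\,}D\to D/h^s\to0$$
now shows that $h^s:H_\nu(D/h)\to H_\nu(D)$ is injective. Thus $h^s\omega(b)$ is not a boundary in $D$, a contradiction.

By Lemma 8, some irreducible component $Y_1$ of $Y$ through $g$ has dimension $\dim G+\nu$. It is $G$-stable because $G$ is connected. Suppose that all invariant functions were constant on $Y_1$. Then the closure of every orbit in $Y_1$ would contain the closed orbit $Gg$. By (ii), that orbit has the largest possible dimension, $\dim G$. This would force $Y_1=Gg$, which is impossible since $\nu>0$.

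So there is $b\in B^U$ whose reduction is nonconstant on $Y_1$. Let $p$ be a nonzero polynomial over $F$. Scale it so that it has coefficients in $\Lambda$ and is nonzero modulo $h$. Then $p(b)$ has nonzero image in $\mathcal O_{Y,g}$, so $\omega(p(b))$ is not a boundary. Hence the linear map
$$F[T]\to\bar H_\nu(L;A_F),\qquad p\mapsto[\iota_\nu\cdots\iota_1\,p(b)]$$
is injective. For each $j\le\nu$ it factors through $H_j(L;A_F)$ and $\bar H_j(L;A_F)$, by way of the class $[\iota_j\cdots\iota_1\,p(b)]$. ∎

**Proof of Theorem B(2).** Suppose that $M=S^3\setminus L$ is hyperbolic. Lift its holonomy to $\mathrm{SL}_2(\mathbb C)$ and compose with a principal homomorphism $\mathrm{SL}_2\to G$. Let $g\in Y$ be the resulting point. We check the hypotheses of Proposition 10.

The holonomy is Zariski dense in $\mathrm{SL}_2$. So the $g_i$ generate a group with reductive Zariski closure, and the orbit of $g$ is closed by Richardson's criterion [R]. Each $g_i$ is a central element times a regular unipotent element, which gives (i).

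By Kostant [Ko], $\mathfrak g\cong\bigoplus_{a=1}^r\operatorname{Sym}^{2m_a}\mathbb C^2$ with all $m_a\ge1$. This gives (ii).

Menal-Ferrer and Porti [MP] proved that, for $m\geq1$,
$$\dim H^1(M;\operatorname{Sym}^{2m}\mathbb C^2)=\tfrac12\dim H^1(\partial\overline M;\operatorname{Sym}^{2m}\mathbb C^2).$$
Each cusp group fixes exactly a line in this representation. By Poincaré duality and the Euler characteristic, each boundary torus therefore has two-dimensional $H^1$. So $\dim H^1(M;\mathfrak g)=r\ell$, and
$$\dim_gY\le\dim Z^1(\pi_1M;\mathfrak g)=\dim G+\nu.$$
This is (iii).

For a nontrivial torus knot, the irreducible $\mathrm{SL}_2$ characters form a nonempty union of curves [Mu]. An irreducible representation has closed orbit, satisfies (ii), and sends meridians to noncentral, hence regular, elements. At such a point $\dim_gY=4$. So it is good, and Proposition 10 applies again. ∎

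## 8. Proof of Theorem C

The complex $C$ is free over the principal ideal domain $\Lambda$. By the universal coefficient theorem, the graded $\Lambda$-module $H_*(K;A_\Lambda)$ determines the graded vector space $H_*(C/h)$. For the unknot, the latter is $HH_*(\mathcal O(\mathrm{SL}_2))=\Omega^*(\mathrm{SL}_2)$, which vanishes above degree 3.

Let $K$ be nontrivial. By Kronheimer and Mrowka [KrM], its group has an irreducible $\mathrm{SU}(2)$ representation $g$. This satisfies (i) and (ii), so $\dim_gY\ge4$ by Lemma 8. We have
$$H_*(C/h)=\operatorname{Tor}_*^{\mathcal B\otimes\mathcal B}({}_\beta\mathcal B,\mathcal B).$$
Localized at $g$, this is the Koszul homology of $3n$ elements generating the ideal of $Y$ in the regular local ring $\mathcal O_{G^n,g}$. That ideal has grade $3n-\dim_gY$. By depth sensitivity of the Koszul complex, the homology is nonzero in degree $\dim_gY\ge4$. So it differs from that of the unknot. ∎
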